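\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
We solve the Strominger system, with the anomaly cancellation imposed exactly for the $(-)$-connection, on compact torus bundles with anti-self-dual curvature over hyper-K\"ahler four-manifolds. One integral identity is necessary and sufficient. When it holds, there is exactly one smooth dilaton for each large value of the volume, and also for each small value if the curvature of the torus bundle has no zeros. Over K3 surfaces this gives smooth compact solutions with non-constant dilaton and positive $\alpha'$ in dimensions 7, 6 and 5. We also construct complete solutions with positive $\alpha'$ on the whole quaternionic Heisenberg group, and find the sharp condition under which a radial dilaton can take every value at the origin.
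\end{abstract}

\title[Compact heterotic solutions for the $(-)$-connection]{Compact heterotic solutions with non-constant dilaton for the $(-)$-connection in dimensions 7, 6 and 5}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about supersymmetric heterotic backgrounds with non-zero flux and non-constant dilaton, for which the anomaly is cancelled by the $(-)$-connection. Fern\'andez, Ivanov, Ugarte and Vassilev \cite{FIUV} found such backgrounds on the quaternionic Heisenberg group and its quotients, but their dilatons have poles, and their main example has $\alpha'<0$. Our aim is to obtain solutions which are smooth, are compact and have $\alpha'>0$, and to determine when they exist and how many there are. A second aim is to obtain solutions with $\alpha'>0$ on the entire Heisenberg group.

A background on a spin manifold $M$ consists of a metric $g$, a three-form $H$, a dilaton $\phi$ and a gauge connection $D$ with curvature $F^D$. Write $\nabla^\pm=\nabla^g\pm\frac12H$ for the metric connections with torsion $\pm H$, and $R^\pm$ for their curvatures. The Strominger system \cite{Str} asks for a non-zero spinor $\epsilon$ with
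\begin{equation}\label{kse}
\nabla^+\epsilon=0,\qquad (d\phi-\tfrac12H)\cdot\epsilon=0,\qquad F^D\cdot\epsilon=0,
\end{equation}
and for the anomaly cancellation condition
\begin{equation}\label{anom}
dH=\frac{\alpha'}4\Big(\Tr(R\wedge R)-\Tr(F^D\wedge F^D)\Big).
\end{equation}
Here $R$ is the curvature of a connection on $TM$. Supersymmetry selects $R=R^-$ \cite{Hull,BdR}, and \emph{we make this choice throughout}. The connection $\nabla^-$ is also called the Hull connection. It depends on $H$, and in general one expects to solve \eqref{anom} with it only up to terms of order $\alpha'^2$; see \cite{MMS} and \cite[Section 2.3]{Pic}.

The general existence theorems on compact manifolds use other connections. In dimension six, Fu and Yau \cite{FY} used the Chern connection on the $\T^2$-bundles over K3 surfaces of \cite{GP}, and Garcia-Fernandez \cite{GF} used an auxiliary instanton. In dimension seven, auxiliary instantons were used by Clarke, Garcia-Fernandez and Tipler \cite{CGT} on $\T^3$-bundles over K3 surfaces, and by Fino, Grantcharov and Medel \cite{FGM} over K3 orbifolds. The recent large volume solutions near torsion-free $G_2$-structures \cite{CGMT} are also formulated in terms of instantons. Invariant compact solutions, which have constant dilaton, are given for various connections in \cite{FIUV5,FIUV7,OUV}.

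For $\nabla^-$ and non-constant dilaton, the closest works are the following. Becker, Bertinato, Chung and Guo \cite{BBCG}, continuing \cite{BS}, computed $\Tr(R^-\wedge R^-)$ on $\T^2$-bundles over K3 with anti-self-dual curvature and solved \eqref{anom} to first order in $\alpha'$; see also \cite{MMS}. Exact solutions on these bundles have been expected, on the grounds that the argument of Fu and Yau should adapt \cite{AMP,IP}, but we know of no proof. Exact solutions over a flat base were found in \cite{FIUV6} in dimension six and in \cite{FIUV} in dimensions seven and five. In the first family of \cite{FIUV}, $\alpha'<0$ and $e^{2\phi}$ is a Weierstrass function of one variable, with poles along a hypersurface of the nilmanifold. In the second, $\alpha'>0$ and $e^{2\phi}$ is a multiple of $|x|^{-2}$, so that one fibre of the group must be removed.

Our main result is Theorem \ref{t:main}. It concerns the geometric model of \cite{FIUV7,FIUV} over an arbitrary compact hyper-K\"ahler base, in dimensions 7, 6 and 5, with either sign of $\alpha'$ and any gauge connection. Solutions exist if and only if the gauge connection is anti-self-dual and the integral of \eqref{anom} holds. In that case there is exactly one solution of each large volume. If the curvature of the torus bundle has no zeros, there is also exactly one of each small volume. Existence comes from the implicit function theorem, as in \cite{LY,CGMT}. Uniqueness holds among all smooth dilatons, although the equation is fully nonlinear and need not be elliptic. In dimension five the model contains every solution of \eqref{kse}.

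Over a K3 surface we obtain smooth compact solutions with $\alpha'>0$ and non-constant dilaton for every non-trivial torus bundle with anti-self-dual curvature and every instanton with $c_2<24$ (Corollary \ref{c:K3}). On the nilmanifolds of \cite{FIUV} we show that $\alpha'<0$ is forced, that the poles cannot be avoided with the instanton used there, and that other instantons give smooth non-constant dilatons (Corollary \ref{c:nil}).

In Section \ref{s:complete} we construct complete solutions with $\alpha'>0$ on the whole group, for all values of the parameters and without a perturbation argument. On a compact manifold we do not decide what happens for intermediate volumes. Theorem \ref{t:radial} shows that for radial solutions on the group a gap between the small and the large solutions does occur, and says exactly when.

\medskip
\noindent\textbf{Conventions.} In an orthonormal frame we write $\nabla E_J=\sum\omega^I_JE_I$ and $\Omega^I_J=d\omega^I_J+\sum\omega^I_K\wedge\omega^K_J$. Gauge connections are metric connections on Euclidean vector bundles. As in \cite{FIUV}, $\Tr(R\wedge R)=\sum_{I<J}\Omega^I_J\wedge\Omega^I_J$; another normalization only rescales $\alpha'$. We put $|R|^2=\sum_{I<J}|\Omega^I_J|^2$, with $|e^{12}|=1$ for orthonormal $e^1,e^2$. For a symmetric tensor $S$ we write $S_2(S)=\frac12\big((\tr S)^2-|S|^2\big)$. Finally, $\Delta=\dv\nabla$ and $\Delta_4f=\dv(|\nabla f|^2\nabla f)$.

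\section{The geometric model and the supersymmetry equations}\label{s:model}

Let $k\in\{1,2,3\}$. By a \emph{model} we mean a connected manifold $M^{4+k}$ with one-forms $\eta_1,\dots,\eta_k$ and closed two-forms $\omega_1,\omega_2,\omega_3$, such that locally there is a coframe $e^1,\dots,e^4,\eta_1,\dots,\eta_k$ in which
\[
\omega_1=e^{12}+e^{34},\qquad \omega_2=e^{13}-e^{24},\qquad \omega_3=e^{14}+e^{23},
\]
and each $F_a:=d\eta_a$ is a section of the bundle $\Lambda^-$ spanned by
\[
\sigma_1=e^{12}-e^{34},\qquad \sigma_2=e^{13}+e^{24},\qquad \sigma_3=e^{14}-e^{23}.
\]
The vector fields $\xi_a$ dual to the $\eta_a$ preserve all $\eta_b$ and $\omega_s$, and they commute. Thus $M$ fibres locally over a four-manifold $X$, on which $g_0=\sum(e^i)^2$ is hyper-K\"ahler and the $F_a$ are closed anti-self-dual forms. A function is \emph{basic} if it is annihilated by the $\xi_a$. The Hodge star, $\nabla$, $\dv$, $\Delta$ and norms refer to $g_0$ unless otherwise indicated, and $R_0$ is the curvature of $g_0$. We set
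\[
\rho=\sum_a|F_a|^2,\qquad dv=e^{1234}\wedge\eta_1\wedge\dots\wedge\eta_k .
\]
On basic functions and basic horizontal vector fields, $\nabla$ and $\dv$ agree with the gradient and divergence of $g_0+\sum\eta_a^2$. Hence we may integrate by parts with respect to $dv$.

Principal torus bundles with anti-self-dual curvature over K3 surfaces are models. So are the smooth total spaces of such bundles over K3 orbifolds. For a non-zero $k\times3$ matrix $A=(A_{aj})$, the simply connected Lie group $K_A$ with structure equations
\begin{equation}\label{KA}
de^i=0,\qquad d\eta_a=\sum_jA_{aj}\sigma_j
\end{equation}
is a model over $\R^4$, with $R_0=0$ and $\rho=2|A|^2=2\sum A_{aj}^2$. For $k=3$ and $A$ invertible it is the quaternionic Heisenberg group.

Given a smooth basic function $f$, put $u=e^{2f}$ and
\begin{equation}\label{ansatz}
g_f=u\,g_0+\sum_a\eta_a^2,\qquad T=-*du+\sum_a\eta_a\wedge F_a .
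\end{equation}
Since $F_a\wedge F_a=-|F_a|^2e^{1234}$, we have
\begin{equation}\label{dT}
dT=-(\Delta u+\rho)\,e^{1234}.
\end{equation}

\subsection{Dimension 7}
For $k=3$, the metric $g_f$ is that of the $G_2$-structure
\[
\Theta_f=u\,(\omega_1\wedge\eta_1+\omega_2\wedge\eta_2-\omega_3\wedge\eta_3)+\eta_1\wedge\eta_2\wedge\eta_3 .
\]
For every $f$ it solves the first two equations of \eqref{kse}, with $H=T$ and dilaton $\phi=f$. This is a local computation; see \cite[Theorem 6.1]{FIUV7} and \cite[Section 3]{FIUV}, where the dilaton is normalized differently. The third equation says that $D$ is an \emph{instanton}: its curvature two-forms lie in $\mathfrak g_2\subset\Lambda^2$.

We call $D$ \emph{anti-self-dual} if its curvature two-forms lie in $\Lambda^-$. As $\Lambda^-\subset\mathfrak g_2$, such a connection is an instanton for every $f$. It satisfies $\Tr(F^D\wedge F^D)=-|F^D|^2e^{1234}$, and this form is closed, so $|F^D|^2$ is basic.

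\subsection{Dimensions 6 and 5}
For $k<3$, the product $M\times\T^{3-k}$ is a seven-dimensional model in which the added one-forms are closed. The form $\Theta_f$ induces on $M$ an $SU(3)$-structure if $k=2$ and an $SU(2)$-structure if $k=1$. These solve the first two equations of \eqref{kse} with the same $T$ and $f$ \cite{GP,FIUV5}. Instantons for them pull back to $G_2$-instantons, and anti-self-dual connections are again instantons. We can therefore treat the three dimensions together.

In dimension five the model involves no loss of generality. By \cite{FIUV5}, see also \cite[Section 2.2]{FIUV}, a solution of the first two equations of \eqref{kse} is an $SU(2)$-structure $(\eta,\bar\omega_1,\bar\omega_2,\bar\omega_3)$ with $d\bar\omega_s=2df\wedge\bar\omega_s$, $df(\xi)=0$ and $d\eta\in\Lambda^-$. Then $\eta$ and $\omega_s=e^{-2f}\bar\omega_s$ define a model. We never assume that the orbits of $\xi$ are closed.

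\section{The Pontrjagin form of the $(-)$-connection and the anomaly}

The next formula is due to \cite[(4.25)]{BBCG} for $\T^2$-bundles over K3, where it is written differently, and to \cite{FIUV} for the groups $K_A$. We give a proof which covers every model.

\begin{prop}\label{p:pont}
The $(-)$-connection of $(g_f,T)$ satisfies
\[
\Tr(R^-\wedge R^-)=\Big[-|R_0|^2+8S_2(\nabla^2f)+8\Delta_4f-\tfrac12\dv\big(u^2\nabla(\rho u^{-3})\big)\Big]e^{1234}.
\]
\end{prop}

\begin{proof}
Take the $e^i$ to be pulled back from $X$. Their Levi-Civita connection matrix $\omega^0$ takes values in $\Lambda^-\subset\mathfrak{so}(4)$. Let $e_i$ be the dual horizontal frame, $f_i=e_i(f)$, and $\beta^i_a=-e^{-f}e_i\lrcorner F_a$. In the orthonormal frame $(E_I)=(e^{-f}e_i,\xi_a)$, the Levi-Civita forms of $g_f$ are
\[
(\omega^g)^i_j=(\omega^0)^i_j+f_je^i-f_ie^j-\frac1{2u}\sum_aF_a(e_i,e_j)\eta_a,\qquad
(\omega^g)^i_a=\tfrac12\beta^i_a,\qquad (\omega^g)^a_b=0 .
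\]
The forms of $\nabla^-$ are obtained by adding $\frac12T(\cdot,E_I,E_J)$. This cancels the terms in $\eta_a$ and doubles the mixed entries. For a horizontal vector $Z$ we have
\[
Z^\flat\wedge df-Z\lrcorner*df=(1+*)(Z^\flat\wedge df)=\sum_s\omega_s(Z,\nabla f)\,\omega_s .
\]
Put $\zeta_s=-\nabla f\lrcorner\,\omega_s$ and $(J_s)^i_j=\omega_s(e_i,e_j)$. It follows that
\begin{equation}\label{conn}
(\omega^-)^i_j=(\omega')^i_j,\quad \omega':=\omega^0+\sum_s\zeta_sJ_s,\qquad (\omega^-)^i_a=\beta^i_a,\qquad(\omega^-)^a_b=0 .
\end{equation}
Let $\Omega'$ and $d'$ be the curvature and the covariant exterior derivative of $\omega'$. The curvature forms of $\nabla^-$ are
\[
\Omega^i_j=(\Omega')^i_j-\sum_a\beta^i_a\wedge\beta^j_a,\qquad \Omega^i_a=(d'\beta_a)^i,\qquad \Omega^a_b=-\sum_i\beta^i_a\wedge\beta^i_b .
\]
In $\Tr(R^-\wedge R^-)$ the two terms quartic in $\beta$ cancel. Using $d'd'\beta_a=\Omega'\wedge\beta_a$, we get
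\begin{equation}\label{split}
\Tr(R^-\wedge R^-)=\Tr(\Omega'\wedge\Omega')+d\sum_{a,i}\beta^i_a\wedge(d'\beta_a)^i .
\end{equation}

Consider the first term. The $J_s$ commute with $\Lambda^-$ and are orthogonal to it, and $J_1J_2=-J_3$. Hence $\Omega'=R_0+\sum G_sJ_s$, where $G_1=d\zeta_1-2\zeta_2\wedge\zeta_3$ and cyclically. Since $R_0$ is anti-self-dual,
\[
\Tr(\Omega'\wedge\Omega')=-|R_0|^2e^{1234}+2\sum_sd\zeta_s\wedge d\zeta_s-8\,d(\zeta_1\wedge\zeta_2\wedge\zeta_3).
\]
Both $\sum d\zeta_s\wedge d\zeta_s$ and $\zeta_1\wedge\zeta_2\wedge\zeta_3$ are unchanged by constant rotations of the triple $(\omega_s)$. So at a given point each can be computed in any oriented orthonormal frame. If $\nabla^2f$ is diagonal with entries $\lambda_i$, then
\[
d\zeta_1=-\mathcal L_{\nabla f}\omega_1=-(\lambda_1+\lambda_2)e^{12}-(\lambda_3+\lambda_4)e^{34},
\]
and similarly for $s=2,3$. This gives $\sum d\zeta_s\wedge d\zeta_s=4S_2(\nabla^2f)e^{1234}$. Taking $e_1$ parallel to $\nabla f$ gives $\zeta_1\wedge\zeta_2\wedge\zeta_3=-|\nabla f|^2*df$. Thus the first term of \eqref{split} equals $[-|R_0|^2+8S_2(\nabla^2f)+8\Delta_4f]e^{1234}$.

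For the second term, fix $F=F_a$, put $\gamma^i=e_i\lrcorner F$, and work at a point where $\nabla e_i=0$. There $d\gamma^i=\nabla_iF$, because $dF=0$. As $\gamma^i\wedge\gamma^i=0$, the derivative of $e^{-f}$ drops out, and
\[
u\sum_i\beta^i_a\wedge(d'\beta_a)^i=\sum_i\gamma^i\wedge\nabla_iF-\sum_s\zeta_s\wedge\sum_{i,j}\omega_s(e_i,e_j)\,\gamma^i\wedge\gamma^j .
\]
Since $F$ is coclosed and anti-self-dual,
\[
\sum_i\gamma^i\wedge\nabla_iF=\sum_ie_i\lrcorner(F\wedge\nabla_iF)=-\tfrac12*d|F|^2 .
\]
In a frame where $F$ is a multiple of $\sigma_1$ one reads off $\sum_{i,j}\omega_s(e_i,e_j)\gamma^i\wedge\gamma^j=|F|^2\omega_s$. Also $\zeta_s\wedge\omega_s=-*df$ for each $s$. Summing over $a$, the three-form in \eqref{split} is
\[
u^{-1}\big(-\tfrac12*d\rho+3\rho*df\big)=-\tfrac12u^2*d(\rho u^{-3}).\qedhere
\]
\end{proof}

For an anti-self-dual connection $D$ we define the basic function
\[
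\mu=\rho+\frac{\alpha'}4\big(|F^D|^2-|R_0|^2\big).
\]

\begin{prop}\label{p:red}
Let $\alpha'\ne0$. The fields $(g_f,T,f,D)$ solve the Strominger system if and only if $D$ is anti-self-dual and
\begin{equation}\label{pde}
\Delta u+2\alpha'\big(S_2(\nabla^2f)+\Delta_4f\big)-\frac{\alpha'}8\dv\big(u^2\nabla(\rho u^{-3})\big)+\mu=0 .
\end{equation}
\end{prop}

\begin{proof}
If $D$ is anti-self-dual, then \eqref{kse} holds, and \eqref{anom} is \eqref{pde} by \eqref{dT} and Proposition \ref{p:pont}. It remains to show that $D$ is anti-self-dual in any solution. We may take $k=3$. By \eqref{anom}, \eqref{dT} and Proposition \ref{p:pont}, the form $\Tr(F^D\wedge F^D)$ is a multiple of $e^{1234}$. Therefore
\[
\Tr(F^D\wedge F^D)\wedge\Theta_f=\Tr(F^D\wedge F^D)\wedge\eta_1\wedge\eta_2\wedge\eta_3 .
\]
Every $\Omega\in\mathfrak g_2$ satisfies $\Omega\wedge\Omega\wedge\Theta_f=-|\Omega|_{g_f}^2u^2dv$. Let $F^\pm$ be the self-dual and anti-self-dual parts of the horizontal component of $F^D$. The last display becomes $-|F^D|^2_{g_f}=|F^+|^2_{g_f}-|F^-|^2_{g_f}$, which forces $F^D=F^-$.
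\end{proof}

Since $g_0$ is Ricci-flat, $2S_2(\nabla^2f)=\dv\big(\Delta f\,\nabla f-\nabla^2f(\nabla f)\big)$. Hence \eqref{pde} can be written as
\begin{equation}\label{div}
\dv Y+\mu=0,\qquad Y=B\,\nabla f+\alpha'\big(\Delta f\,\nabla f-\nabla^2f(\nabla f)+2|\nabla f|^2\nabla f\big)-\frac{\alpha'}{8u}\nabla\rho,
\end{equation}
where
\[
B=2u+\frac{3\alpha'\rho}{4u}.
\]

\section{Smooth compact solutions}\label{s:compact}

In this section $M$ is a compact model and $\alpha'\neq0$. In the first two subsections $D$ is anti-self-dual, and a \emph{solution} is a smooth basic solution of \eqref{pde}. Constants $C$ depend only on $M$, $D$ and $\alpha'$.

\subsection{The type of the equation}
Put $W=\nabla^2f-2\,df\otimes df+|\nabla f|^2g_0$. Then
\[
\tr W=\frac{\Delta u}{2u},\qquad S_2(W)=S_2(\nabla^2f)+\Delta_4f .
\]
Expanding the divergence in \eqref{pde} turns that equation into
\begin{equation}\label{S2}
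2\alpha'S_2(W)+B\tr W=\frac{\alpha'}{8u}Q-\mu,\qquad Q=\Delta\rho-8\langle\nabla\rho,\nabla f\rangle+24\rho|\nabla f|^2 .
\end{equation}
The principal part of its linearization at $f$ is therefore given by the symmetric tensor
\begin{equation}\label{P}
\begin{aligned}
P[f]&=B\,g_0+2\alpha'\big((\tr W)g_0-W\big)\\
&=B\,g_0+2\alpha'\big(\Delta f\,g_0-\nabla^2f+|\nabla f|^2g_0+2\,df\otimes df\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{l:def}
There is a constant $c_0>0$ such that, for every solution, $B>0$ and $P[f]$ is positive or negative definite at each point where $u>c_0$.
\end{lemma}

\begin{proof}
We have $|\nabla\rho|^2\le4\rho\sum|\nabla F_a|^2$, so $Q\ge\Delta\rho-\frac83\sum|\nabla F_a|^2\ge-C$. Let $U=2\alpha'W+\frac13Bg_0$. Then $P[f]=(\tr U)g_0-U$, and \eqref{S2} gives
\[
S_2(U)=\frac23B^2+\frac{\alpha'^2}{4u}Q-2\alpha'\mu .
\]
If $u$ is large, both $B$ and $S_2(U)$ are positive. Then $|\tr U|>|U|$, and all eigenvalues of $P[f]$ have the sign of $\tr U$.
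\end{proof}

\begin{lemma}\label{l:touch}
Let $f_0$ and $f_1$ be solutions with $f_0\le f_1$ near a point $x$ and $f_0(x)=f_1(x)$. Then $\alpha'(P[f_1]-P[f_0])\ge0$ at $x$. If $P[f_0]$ and $P[f_1]$ are definite of the same sign at $x$, then $f_0=f_1$ near $x$.
\end{lemma}

\begin{proof}
At $x$ the gradients agree and $S=\nabla^2(f_1-f_0)\ge0$. So $P[f_1]-P[f_0]=2\alpha'((\tr S)g_0-S)$, which proves the first claim. Put $f_t=(1-t)f_0+tf_1$. At $x$ we have $P[f_t]=(1-t)P[f_0]+tP[f_1]$. Subtracting the two equations shows that, on the local base $X$, the function $f_1-f_0$ solves a homogeneous linear equation with smooth coefficients and principal part $\int_0^1P[f_t]\,dt$. Under the stated hypothesis this equation is elliptic near $x$. By the strong maximum principle, a non-negative solution which vanishes at $x$ vanishes near $x$, whatever the sign of the zeroth order coefficient.
\end{proof}

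\subsection{Two families of solutions}

\begin{prop}\label{p:fam}
Suppose that $\int_M\mu\,dv=0$. There is $\ep_0>0$ with the following properties.
\begin{itemize}
\item[(a)] For $0<\ep\le\ep_0$ there is a solution $u_\ep=\ep^{-1}+\varphi_\ep$ with $P>0$ and $\partial_\ep u_\ep<0$ everywhere.
\item[(b)] If $\rho>0$ everywhere, then for $0<\ep\le\ep_0$ there is also a solution $\tilde u_\ep=\rho^{1/3}/(\ep^{-1}+\tilde\varphi_\ep)$ with $\alpha'P>0$ and $\partial_\ep\tilde u_\ep>0$ everywhere.
\end{itemize}
The functions $\varphi_\ep$ and $\tilde\varphi_\ep$ are given by power series in $\ep$ which converge in $C^{2,1/2}$ for $|\ep|\le\ep_0$.
\end{prop}

\begin{proof}
Let $\mathcal B^j$ be the Banach space of basic $C^{j,1/2}$ functions with mean zero. For a smooth positive basic function $b$, the operator $\dv(b\nabla\,\cdot\,)$ is an isomorphism $\mathcal B^2\to\mathcal B^0$. Indeed, the corresponding operator of $g_0+\sum\eta_a^2$ is invertible on all functions of mean zero, and it commutes with the flows of the $\xi_a$.

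Write $N[f]=S_2(\nabla^2f)+\Delta_4f$. This expression is unchanged when a constant is added to $f$. It has mean zero, being a divergence; for $f\in C^2$ this follows by approximation. Put $z=1+\ep\varphi$. For $u=z/\ep$, the left side of \eqref{pde} is
\[
\Delta\varphi+2\alpha'N[\tfrac12\log z]-\frac{\alpha'\ep}8\dv\big(z^2\nabla(\rho z^{-3})\big)+\mu .
\]
For $u=\ep\rho^{1/3}/z$ we have $u^2\nabla(\rho u^{-3})=3\rho^{2/3}\nabla\varphi$, and the left side of \eqref{pde} is
\[
-\frac{3\alpha'}8\dv(\rho^{2/3}\nabla\varphi)+\ep\,\Delta(\rho^{1/3}/z)+2\alpha'N[\tfrac16\log\rho-\tfrac12\log z]+\mu .
\]
Each expression is a real-analytic map from the open set $\{z>0\}\subset\R\times\mathcal B^2$ to $\mathcal B^0$. At $\ep=0$ each is affine in $\varphi$ with invertible linear part. The analytic implicit function theorem now gives $\varphi_\ep$ and $\tilde\varphi_\ep$.

These functions and their $\ep$-derivatives are bounded in $C^2$ as $\ep\to0$. This gives the monotonicity for small $\ep$. By \eqref{P} it also gives $P=2\ep^{-1}g_0+O(1)$ in case (a), and $P=\frac34\alpha'\ep^{-1}\rho^{2/3}g_0+O(1)$ in case (b). Thus the equation is elliptic at these $C^{2,1/2}$ solutions, and they are smooth \cite[Lemma 17.16]{GT}.
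\end{proof}

\subsection{Existence and uniqueness}
We can now prove the main result. Note that $\Vol(M,g_f)=\int_Mu^2dv$.

\begin{thrm}\label{t:main}
Let $M$ be a compact model of dimension $7$, $6$ or $5$, let $\alpha'\neq0$, and let $D$ be any gauge connection on $M$. There is a smooth basic function $f$ for which $(g_f,T,f,D)$ solves the Strominger system with the $(-)$-connection if and only if $D$ is anti-self-dual and
\begin{equation}\label{cond}
\int_M\rho\,dv=\frac{\alpha'}4\int_M\big(|R_0|^2-|F^D|^2\big)\,dv .
\end{equation}
In that case the following hold.
\begin{itemize}
\item[(a)] For every sufficiently large $v$ there is exactly one such $f$ with $\Vol(M,g_f)=v$.
\item[(b)] If $\rho$ has no zeros, the same is true for every sufficiently small $v>0$.
\item[(c)] At most one such $f$ is constant, unless $\rho$ is constant and $\mu\equiv0$.
\end{itemize}
\end{thrm}

\begin{proof}
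Condition \eqref{cond} says that $\int\mu\,dv=0$. Necessity follows from Proposition \ref{p:red} and \eqref{div}, and sufficiency from Proposition \ref{p:fam}. A constant $u=c$ solves \eqref{pde} if and only if $8c\mu=\alpha'\Delta\rho$. If this holds for two values of $c$, then $\mu\equiv0$ and $\Delta\rho=0$. This proves (c).

(a) The volume of $u_\ep$ is continuous and strictly monotone in $\ep$, and tends to infinity as $\ep\to0$. So it suffices to prove a uniform bound for the volume of any solution $u=e^{2f}$ which is not one of the $u_\ep$.

Fix $c>\max(c_0,\max u_{\ep_0})$, and fix $\ep_1<\ep_0$ with $\min u_{\ep_1}>c$. By Lemma \ref{l:def}, the set $\{u>c\}$ is the disjoint union of the two open sets $M^\pm$ on which $\pm P[f]>0$. These sets are invariant under the $\xi_a$, and $u=c$ on their boundaries.

We claim that $u\le u_{\ep_1}$ on $M^+$. If not, there is a largest $\ep<\ep_1$ such that $u\le u_\ep$ on $\overline{M^+}$. The set of points of $\overline{M^+}$ where $u=u_\ep$ is then closed and non-empty. It lies in $M^+$, because $u_\ep>c$, and so it is open by Lemma \ref{l:touch}. Hence $u=u_\ep$ on $M$, contrary to our assumption. It remains to bound $\int_{M^-}u^2dv$.

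If $\alpha'<0$, then $M^-$ is empty. Otherwise $u$ would have a maximum in $M^-$, and there \eqref{P} would give $P[f]\ge Bg_0>0$.

Let $\alpha'>0$. Fix a smooth non-decreasing function $\chi$ of one variable such that $\chi(f)=0$ where $u\le2c$ and $\chi(f)=1$ where $u\ge3c$. The restriction of $\chi(f)$ to $M^-$ has compact support. Comparing \eqref{div} with \eqref{P} gives the identity
\[
\langle Y,\nabla f\rangle=\tfrac12P[f](\nabla f,\nabla f)+\tfrac12B|\nabla f|^2-\alpha'|\nabla f|^4-\frac{\alpha'}{8u}\langle\nabla\rho,\nabla f\rangle .
\]
On $M^-$ the first term on the right is non-positive. Where $\chi'(f)\ne0$ we have $2c\le u\le3c$. At such points of $M^-$, Young's inequality therefore gives $\langle Y,\nabla f\rangle\le C-|\nabla f|^2$. Multiplying \eqref{div} by $\chi(f)$ and integrating over $M^-$, we find
\[
\int_{M^-}\chi(f)\,\mu\,dv=\int_{M^-}\chi'(f)\langle Y,\nabla f\rangle\,dv\le C-\int_{M^-}\chi'(f)|\nabla f|^2dv .
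\]
So the last integral is bounded by a constant. On $M^-$ we also have
\[
0>u\tr P[f]=8u^2+3\alpha'(\Delta u+\rho).
\]
Consequently
\[
8\int_{M^-}\chi(f)u^2dv\le-3\alpha'\int_{M^-}\chi(f)\Delta u\,dv=6\alpha'\int_{M^-}\chi'(f)\,u\,|\nabla f|^2dv\le C .
\]
As $u\le3c$ wherever $\chi(f)\neq1$, this bounds $\int_{M^-}u^2dv$ and proves (a).

(b) The volume of $\tilde u_\ep$ decreases strictly and continuously to zero as $\ep\to0$. Let $u=e^{2f}$ be a solution of smaller volume than $\tilde u_{\ep_0}$. Then $u<\tilde u_{\ep_0}$ somewhere, so there is a largest $\ep\in(0,\ep_0)$ with $\tilde u_\ep\le u$ on $M$, and the two functions agree at some point. At every such point the first part of Lemma \ref{l:touch} gives $\alpha'P[f]>0$. By the second part, the set of these points is open. It is also closed, so $u=\tilde u_\ep$.
\end{proof}

\subsection{Bundles over K3 surfaces and nilmanifolds}
Let $X$ be a K3 surface with a hyper-K\"ahler metric. Let $M\to X$ be a non-trivial principal $\T^k$-bundle with a connection $\theta=(\theta_1,\dots,\theta_k)$ of anti-self-dual curvature. Each $L\in GL(k,\R)$ makes $M$ a model through $\eta=L\theta$; this amounts to choosing a flat metric on the fibre. Let $D$ be the pull-back of an anti-self-dual connection on an $SU(r)$-bundle $V\to X$. Examples of such data are given in \cite{GP,CGT}.

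\begin{cor}\label{c:K3}
Let $\alpha'>0$. The Strominger system with the $(-)$-connection has a solution of the form \eqref{ansatz} on $M$, for some $L$, if and only if $c_2(V)<24$. In that case $L$ can be chosen so that every large volume is attained by exactly one smooth solution, and this solution has non-zero flux and non-constant dilaton.
\end{cor}

\begin{proof}
We have $\int_X|R_0|^2=8\pi^2\cdot24$ and $\int_X|F^D|^2=8\pi^2c_2(V)$. So \eqref{cond} reads
\[
\int_X\rho=2\pi^2\alpha'\big(24-c_2(V)\big).
\]
Some $d\theta_b$ is non-zero. Hence the left side is positive, and it takes every positive value as $L$ is rescaled. This proves the first claim.

The function $|d\theta_b|$ is not constant. Otherwise a multiple of $d\theta_b$ would define an almost K\"ahler structure for $g_0$. A compact almost K\"ahler Einstein manifold of non-negative scalar curvature is K\"ahler \cite{Sek}, so $d\theta_b$ would be parallel. But the holonomy group $SU(2)$ fixes no non-zero vector of $\Lambda^-$. Thus $\rho$ is non-constant when $L$ is diagonal and its $b$-th entry is much larger than the others. Rescale such an $L$ to satisfy \eqref{cond} and apply Theorem \ref{t:main}.
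\end{proof}

We turn to the compact quotients of the groups \eqref{KA}. The instantons $\mathrm D_\Lambda$ used in \cite[Section 4]{FIUV} are anti-self-dual, and $|F^{\mathrm D_\Lambda}|$ is constant.

\begin{cor}\label{c:nil}
Let $M$ be the quotient of $K_A$ by a lattice, and let $D$ be a non-flat anti-self-dual connection on $M$. There is exactly one $\alpha'$ for which \eqref{pde} has a smooth solution on $M$, and it is negative. For this $\alpha'$:
\begin{itemize}
\item[(a)] if $|F^D|$ is constant, the smooth solutions are exactly the constants;
\item[(b)] otherwise there is exactly one smooth solution of each large and of each small volume, and its dilaton is non-constant.
\end{itemize}
\end{cor}

\begin{proof}
Here $R_0=0$ and $\rho=2|A|^2>0$, so \eqref{cond} determines $\alpha'<0$. In case (b), $\mu\not\equiv0$ and $\Delta\rho=0$, so no constant is a solution, and Theorem \ref{t:main} applies.

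In case (a), $\mu\equiv0$, so every constant is a solution, with $P=Bg_0$. The function $B$ is strictly increasing in $u$. If $f$ were a non-constant solution, then either $B>0$ at the maximum points of $f$ or $B<0$ at its minimum points. Compare $f$ with the corresponding constant. Since $\alpha'<0$, Lemma \ref{l:touch} gives $P[f]\ge Bg_0>0$ at these points in the first case, and $P[f]\le Bg_0<0$ in the second. By the same lemma these points form an open and closed set, which is a contradiction.
\end{proof}

Case (b) occurs. One may pull back from $\T^4$ the $SU(2)$-instantons of Taubes \cite{Tau}, whose curvature concentrates near finitely many points.

\begin{rmrk}
Solutions with the $(-)$-connection satisfy the heterotic equations of motion to first order in $\alpha'$, because $R^-$ is an instanton to that order \cite{Iv,MS,FIUV}. For the family $u_\ep$ this instanton condition holds as an actual estimate. Multiplying $g$, $H$ and $\alpha'$ by $\ep$ gives another solution, whose horizontal metric is $(1+\ep\varphi_\ep)g_0$. In the rescaled metric, $R^-$ and $F^D$ stay bounded by \eqref{conn}, and $dH=O(\ep)$ by \eqref{dT}. The identity
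\[
R^+(Z_1,Z_2,Z_3,Z_4)-R^-(Z_3,Z_4,Z_1,Z_2)=\tfrac12dH(Z_1,Z_2,Z_3,Z_4)
\]
then shows that $R^-$ is an instanton up to an error $O(\ep)$, which is the order of the rescaled $\alpha'$. We claim no such estimate for the family $\tilde u_\ep$ or for the solutions of the next section.
\end{rmrk}

\section{Complete solutions with positive $\alpha'$}\label{s:complete}

Let $M=K_A$ with $A\ne0$, and let $\alpha'>0$. Let $D$ be an anti-self-dual connection with $|F^D|^2=4\lambda^2$ constant, for example one of the instantons $\mathrm D_\Lambda$ of \cite{FIUV}. Write $e^i=dx^i$ and $q=\frac34\alpha'|A|^2$. Then
\[
\mu=2|A|^2+\alpha'\lambda^2>0,\qquad B=2\Big(u+\frac qu\Big)\ge4\sqrt q .
\]
The positive lower bound for $B$ is what makes global solutions possible.

We shall use the following criterion: $g_f$ is complete if $1/u\le C(1+|x|^2)$ on $\R^4$. Indeed, a curve of finite length then projects into a bounded subset of $\R^4$, and over such a set $g_f$ is comparable with a left-invariant metric.

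We begin with a dilaton depending on one variable, as in the main theorem of \cite{FIUV}.

\begin{thrm}\label{t:line}
For all $A\neq0$, $\lambda\ge0$, $\alpha'>0$ and $c>0$, there is a smooth non-constant function $f=f(x^1)$ on $\R$, with $e^{2f(0)}=c$, such that $(g_f,T,f,D)$ is a complete solution of the Strominger system with the $(-)$-connection on all of $K_A$.
\end{thrm}

\begin{proof}
By \eqref{div} it is enough to solve
\[
Bf'+2\alpha'f'^3=-\mu x^1 .
\]
The left side is a bijection of $\R$ in the variable $f'$, with positive derivative. So the equation defines $f'$ as a smooth function of $(x^1,f)$, and $B|f'|\le\mu|x^1|$. As $B\ge4\sqrt q$, the solution with the given initial value exists on all of $\R$. It is not constant, since $\mu>0$. Finally, $|(q/u)'|=2(q/u)|f'|\le B|f'|\le\mu|x^1|$, which gives completeness.
\end{proof}

We next consider radial dilatons. The equation $2(c+q/c)=\sqrt{3\alpha'\mu}$ has positive roots if and only if $\alpha'\lambda^2\ge2|A|^2$. In that case we denote them by $c_-\le\sqrt q\le c_+$.

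\begin{thrm}\label{t:radial}
Call $c>0$ attained if there is a smooth function $f=f(|x|)$ on $\R^4$, with $e^{2f(0)}=c$, such that $(g_f,T,f,D)$ is a complete solution of the Strominger system with the $(-)$-connection on $K_A$. Any such $f$ is non-constant.
\begin{itemize}
\item[(a)] Every $c>0$ is attained if and only if $\alpha'\lambda^2<2|A|^2$.
\item[(b)] If $\alpha'\lambda^2\ge2|A|^2$, every $c<c_-$ and every $c\ge\frac32c_+$ is attained. For $c=c_-$ and for $c_-<c<c_+$ there is no smooth radial solution, even near the origin.
\end{itemize}
\end{thrm}

\begin{proof}
Constants are not solutions, since $\mu>0$. Let $r=|x|$. For radial $f$ the field $Y$ is radial, with component $Bf_r+\alpha'(3f_r^2/r+2f_r^3)$. For a smooth solution of \eqref{div} this component must equal $-\mu r/4$, and conversely. A smooth radial function is a smooth function of $t=r^2\ge0$. Put $y=-4\,df/dt$, so that $f_r=-ry/2$. The equation becomes
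\begin{equation}\label{ode}
2By=\mu+\alpha'(3y^2-ty^3).
\end{equation}
Put $m=\mu/\alpha'$, $y_*=\sqrt{m/3}$ and $B_*=\sqrt{3\alpha'\mu}$. For $y>0$, \eqref{ode} reads
\[
\frac{2B}{\alpha'}=\Psi(t,y):=\frac my+3y-ty^2 .
\]

\emph{Existence.} For $t\ge0$ we have $\partial_y\Psi<0$ on $(0,y_*)$. Moreover $\Psi\to\infty$ as $y\to0$, and $\Psi(t,y_*)\le2B_*/\alpha'$. Hence, as long as $B>B_*$, equation \eqref{ode} has a unique root $y\in(0,y_*)$, which is smooth in $(t,f)$ up to $t=0$. This gives an ordinary differential equation for $f(t)$ with $-y_*/4<df/dt<0$. Its solution continues for as long as $B>B_*$.

If $\alpha'\lambda^2<2|A|^2$, then $B\ge4\sqrt q>B_*$ always, and the solution is global for every $c$. If $\alpha'\lambda^2\ge2|A|^2$ and $c<c_-$, then $u$ decreases and stays below $c_-$. So again $B>B_*$ for all $t$.

Suppose now that $c\ge\frac32c_+$. On $0\le t\le m^{-1/2}$, the function $\log u$ decreases by less than $\frac12y_*m^{-1/2}=1/\sqrt{12}<\log\frac32$. Thus $u>c_+$, and so $B>B_*$, until slightly beyond $t=m^{-1/2}$. For $t>m^{-1/2}$ and all $y>0$, the inequality of arithmetic and geometric means gives
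\[
\partial_y\Psi=3-\frac m{y^2}-2ty\le3-3(mt^2)^{1/3}<0 .
\]
So $\Psi(t,\cdot)$ is a diffeomorphism from $(0,\infty)$ onto $\R$, and \eqref{ode} determines $y>0$ smoothly for every value of $f$. Since $\Psi>0$, we have $ty^2<m/y+3y$, so $y$ is bounded. The solution is again global.

In all three cases $y$ is positive and bounded. Hence
\[
\frac d{dt}\Big(\frac qu\Big)=\frac{qy}{2u}\le\frac{By}4\le\frac{\mu+3\alpha'y^2}8\le C,
\]
and $g_f$ is complete.

\emph{Non-existence.} At $t=0$, \eqref{ode} is a quadratic equation for $y$, which has a real root only if $B\ge B_*$. This excludes $c_-<c<c_+$. If $c=c_-$, then $B=B_*$ at $t=0$, and $y(0)=y_*$ is a double root. Differentiating \eqref{ode} at $t=0$, the terms containing $dy/dt$ cancel, and we get $dB/dt=-\alpha'y_*^2/2<0$. On the other hand, $dB/dt=(q/c_--c_-)\,y_*\ge0$, because $c_-\le\sqrt q$. This contradiction completes the proof of (b), and with it the proof of (a).
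\end{proof}

\end{document}
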